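\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BV}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Prim}{\operatorname{Prim}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Noetherian post-Nichols algebras]{Growth of Noetherian post-Nichols algebras\\ of diagonal type}
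\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05, 16P40, 16P90, 17B37.}

\begin{abstract}
We prove that a post-Nichols algebra of diagonal type is Noetherian if and only if it is finitely generated and has finite Gelfand--Kirillov dimension. This solves a problem of Andruskiewitsch, Heckenberger and Vendramin and establishes their conjecture for all diagonal braidings. It follows that a Noetherian coradically graded pointed Hopf algebra with diagonal braiding has finite Gelfand--Kirillov dimension exactly when its group of group-likes is nilpotent-by-finite. We also reduce the analogous question for pre-Nichols algebras to the case of enveloping algebras of Lie color algebras.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the growth of Noetherian pointed Hopf algebras over an algebraically closed field $\ku$ of characteristic zero. The group algebra of a polycyclic group is Noetherian and may grow exponentially. A conjecture of Brown and Stafford \cite{BS} predicts, among other things, that groups are the only source of this behaviour: a Noetherian pointed Hopf algebra $H$ whose group of group-likes $\Gamma$ is nilpotent-by-finite should have finite Gelfand--Kirillov dimension. For enveloping algebras this is the conjecture of Sierra and Walton \cite{SW}.

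The graded Hopf algebra attached to the coradical filtration of $H$ is a bosonization $\gr H\simeq R\#\ku\Gamma$. Here $R=\bigoplus_{n\ge0}R^n$ is a \emph{post-Nichols algebra} of $V=R^1$, that is, a connected coradically graded braided Hopf algebra. It contains the Nichols algebra $\BV(V)$, in general properly. The positive parts of Lusztig's quantum groups with divided powers are examples. The graded dual of $R$ is generated in degree one and is called a \emph{pre-Nichols algebra}.

Andruskiewitsch, Heckenberger and Vendramin conjectured that $R$ is Noetherian if and only if it is finitely generated and $\GK R<\infty$ \cite[Conjecture 5 and \S4.2]{AHV}. For $V$ of diagonal type, they proved this when $R=\BV(V)$. They also obtained the ``if'' part outside three families of Dynkin diagrams, using the eminent pre-Nichols algebras found in \cite{ASa,ACS} and subsequent work. The ``only if'' part was left open as \cite[Problem 58]{AHV}.

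Our main result is that \emph{the conjecture holds for every post-Nichols algebra of diagonal type}, see Theorem \ref{thm:main}. Both conditions are equivalent to the finiteness of the set of PBW generators of the dual of $R$. Thus the prediction of Brown and Stafford on growth is true whenever $V$ is of diagonal type and $\gr H$ is Noetherian, see Corollary \ref{cor:pointed}.

As in \cite{AHV}, the Noetherian property enters through chains of coideal subalgebras. The argument there relies on the grading of $\BV(V)$ by $\Z^{\dim V}$, which $R$ need not have. One can degenerate $R$ to a multigraded algebra, but the Noetherian property may then be lost. We show that enough of it survives: the slopes of the PBW generators of any degeneration contain no increasing sequence, see Proposition \ref{prop:slopes}. This forces almost all PBW generators to be \emph{transparent}, meaning that their double braiding with $V$ is trivial. The transparent generators are handled by a recursion which alternately divides by a central Hopf subalgebra and turns a relation into a new generator.

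Slope subalgebras of multigraded Hopf algebras appear in \cite{AAH}, see also \cite{GH}. Adjoining a primitive relation to the generators is a device of \cite{AS} that is used throughout \cite{ASa,ACS}, where central extensions of Nichols algebras arise case by case. Our proof needs no list of defining relations.

The same method applies to a Noetherian pre-Nichols algebra. Its Gelfand--Kirillov dimension is finite if and only if the transparent part of $V$ generates a finite-dimensional Lie color algebra, see Theorem \ref{thm:pre}. We do not treat braidings that are not diagonal, nor the question of when $\gr H$ inherits the Noetherian property from $H$.

Section \ref{sec:prelim} fixes notation and quotes the results we use. Section \ref{sec:deg} deals with degenerations. In Section \ref{sec:roots} we study root systems and bound the number of non-transparent PBW generators. The main theorems are stated and proved in Section \ref{sec:main}; the recursion is in \S\ref{subsec:recursion}.

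\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}\label{subsec:conventions}

Let $\Lambda$ be an abelian group with a bicharacter $\chi:\Lambda\times\Lambda\to\ku^\times$ and a homomorphism $|\cdot|:\Lambda\to\Z$. We put
\[
\tchi(\beta,\gamma)=\chi(\beta,\gamma)\chi(\gamma,\beta),\qquad
T=\{\beta\in\Lambda\mid \tchi(\beta,\gamma)=1\text{ for all }\gamma\in\Lambda\}.
\]
The elements of the subgroup $T$ are called \emph{transparent}. We apply $\chi$, $|\cdot|$ and this adjective to homogeneous vectors through their degrees. The $\Lambda$-graded vector spaces form a braided category with $c(x\ot y)=\chi(x,y)\,y\ot x$.

By a \emph{graded Hopf algebra} we mean a Hopf algebra $P$ in this category such that $P^n=\bigoplus_{|\beta|=n}P_\beta$ is finite-dimensional for all $n$, zero for $n<0$, and equal to $\ku$ for $n=0$. We write $P^+$ for the augmentation ideal and $\Prim P$ for the space of primitive elements. Sometimes we refine the grading along a homomorphism $\Lambda'\to\Lambda$. Then $\chi$, $|\cdot|$ and transparency are pulled back from $\Lambda$.

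Set $[x,y]=xy-\chi(x,y)yx$. If $x$ and $y$ are homogeneous and primitive, then
\begin{equation}\label{eq:commutator}
\Delta[x,y]=[x,y]\ot1+1\ot[x,y]+(1-\tchi(x,y))\,x\ot y.
\end{equation}
We call a transparent element $z$ \emph{central} if $[x,z]=0$ for all homogeneous $x$. It suffices to check this on homogeneous generators.

The Hilbert series of $P$ has a unique expression
\[
\cH_P=\sum_\beta\dim P_\beta\,t^\beta=\prod_{|\beta|>0}(1-t^\beta)^{-c_\beta(P)},\qquad c_\beta(P)\in\Z.
\]
If a series is supported on a submonoid of $\Lambda$, then so are its exponents $c_\beta$. For a subgroup $S\subseteq\Lambda$ we define
\[
\nu_S(P)=\sum_{\beta\notin S}|c_\beta(P)|.
\]
We say that $P$ is of \emph{finite type} if $\nu_0(P)<\infty$.

\subsection{Coideal subalgebras}

We use the following form of \cite[Theorem 6.3.2]{HS}, with left and right interchanged.

\begin{theorem}\label{thm:free}
Let $P$ be a graded Hopf algebra. The assignment $N\mapsto PN^+$ is a bijection from the graded left coideal subalgebras of $P$ to the graded left ideals that are coideals. Its inverse sends the kernel of $\pi:P\to P/J$ to
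\[
P^{\operatorname{co}\pi}=\{a\in P\mid(\id\ot\pi)\Delta(a)=a\ot\pi(1)\}.
\]
Moreover $P$ is a free right $N$-module. \qed
\end{theorem}

For $J=PN^+$, freeness gives $J\simeq P\ot_NN^+$. Hence
\begin{equation}\label{eq:free}
\cH_P=\cH_{P/J}\,\cH_N\qquad\text{and}\qquad J/P^+J\simeq N^+/(N^+)^2.
\end{equation}

\subsection{PBW generators}\label{subsec:pbw}

Let $U$ be a $\Lambda$-graded vector space with a homogeneous basis $x_1<\dots<x_s$, the \emph{letters}, where $|x_i|>0$. A \emph{pre-Nichols algebra} of $U$ is a quotient $P$ of the tensor algebra, with primitive letters, by a Hopf ideal which is graded by $\Lambda$ and by length and lies in lengths $\ge2$. It maps onto $\BV(U)$. We say that $P$ is \emph{multigraded} if it is also $\Z^s$-graded, with $x_i$ in degree $e_i$.

A word is \emph{standard} if, in $P$, it is not a linear combination of lexicographically greater words of the same length. The standard words form a basis of $P$, and their subwords are standard. Let $\cL(P)$ be the set of standard Lyndon words, the \emph{PBW generators}. It contains the letters, and $\cL(\BV(U))\subseteq\cL(P)$.

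\begin{theorem}[\cite{K}]\label{thm:pbw}
There are heights $h(l)\in\{2,3,\dots,\infty\}$, $l\in\cL(P)$, such that the standard words are the products $l_1^{a_1}\cdots l_k^{a_k}$ with $l_1>\dots>l_k$ in $\cL(P)$ and $a_i<h(l_i)$. If $h(l)<\infty$, then $h(l)$ is the order of $q_l=\chi(l,l)$. \qed
\end{theorem}

Therefore
\begin{equation}\label{eq:exponents}
c_\beta(P)=\#\{l\mid\deg l=\beta\}-\#\{l\mid h(l)<\infty,\ h(l)\deg l=\beta\}.
\end{equation}

\begin{lemma}\label{le:count}
Let $P$ be a pre-Nichols algebra of $U$.
\begin{enumerate}[label=\rm{(\alph*)}]
\item Let $S\subseteq\Lambda$ be a subgroup and $m$ the number of $l\in\cL(P)$ with $\deg l\notin S$. Then $\nu_S(P)\le2m$ and $m\le2\nu_S(P)$. In particular, $P$ is of finite type if and only if $\cL(P)$ is finite.
\item If $P$ is of finite type, then it is finitely presented.
\item If the letters commute in $P$ up to non-zero scalars, then $P$ is of finite type.
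\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inequality is clear from \eqref{eq:exponents}. Write $m=m'+m''$ and $\nu_S(P)=\nu'+\nu''$, where one prime refers to the degrees $\beta$ with $\chi(\beta,\beta)\ne1$ and two primes to the others. The negative term in \eqref{eq:exponents} occurs only if $\chi(\beta,\beta)=1$, and for $\beta\notin S$ it comes from words counted by $m'$. Thus $m'=\nu'$ and $m''\le\nu''+m'$.

(b) By Theorem \ref{thm:pbw}, a non-standard word whose proper subwords are all standard is either a power $l^{h(l)}$ or a Lyndon word. In the second case it is a product of two shorter Lyndon words, which belong to $\cL(P)$. So the defining ideal has a finite Gr\"obner basis.

(c) No word containing $x_ix_j$ with $i<j$ is standard, so $\cL(P)$ consists of the letters.
\end{proof}

\subsection{Root systems}\label{subsec:roots}

We pull back $\chi$ and $|\cdot|$ to $\Z^s$ along $e_i\mapsto\deg x_i$. Following \cite{H1}, the set of positive roots $\Delta_+\subset\N_0^s$ of $U$ consists of the multidegrees of the words $l\in\cL(\BV(U))$, together with those of the powers $l^N$ for which $q_l$ has order $N\ge2$ and $h(l)=\infty$. It does not depend on the order of the letters. The only multiple of $e_i$ in $\Delta_+$ is $e_i$.

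More generally, a linearly independent set $\Pi\subset\Z^s$ defines the braiding matrix $(\chi(a,b))_{a,b\in\Pi}$, and hence a set of positive roots $\Delta_+(\Pi)\subset\N_0\Pi$. If $\Pi'\subseteq\Pi$, then $\Delta_+(\Pi')\subseteq\Delta_+(\Pi)$. With $(n)_q=1+q+\dots+q^{n-1}$, put
\[
m(a,b)=\inf\big\{n\ge0\mid(n+1)_{\chi(a,a)}\big(1-\chi(a,a)^n\tchi(a,b)\big)=0\big\}\in\N_0\cup\{\infty\}.
\]
Note that $m(a,b)=0$ if and only if $\tchi(a,b)=1$. We need two facts from \cite{H1}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For distinct $a,b\in\Pi$, we have $b+na\in\Delta_+(\Pi)$ if and only if $0\le n\le m(a,b)$.
\item\label{R2} Let $a\in\Pi$ with $m(a,b)<\infty$ for all $b\in\Pi\setminus\{a\}$. The \emph{reflection} of $\Pi$ at $a$ is $\Pi'=\{-a\}\cup\{b+m(a,b)a\mid b\in\Pi\setminus\{a\}\}$. Then
\[
\Delta_+(\Pi')=(\Delta_+(\Pi)\setminus\{a\})\cup\{-a\},\qquad m(-a,b+m(a,b)a)=m(a,b).
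\]
\end{enumerate}
The Dynkin diagram of $U$ has the letters as vertices, labelled by $\chi(x_i,x_i)$, and an edge between $x_i\ne x_j$ when $\tchi(x_i,x_j)\ne1$. Every root is supported on one connected component. The classification of finite root systems in \cite{H2}, see also \cite{AA}, is used only through the following consequence.
\begin{enumerate}[label=(R\arabic*),start=3]
\item\label{R3} There are a constant $C$ and a non-decreasing function $b:\N_0\to\N$ such that, whenever $\Delta_+$ is finite, each vertex of the diagram has at most $C$ neighbours and $\#\cL(\BV(U))\le b(\dim U)$.
\end{enumerate}

\subsection{Post-Nichols algebras of diagonal type}\label{subsec:post}

Let $V$ be a Yetter--Drinfeld module over a Hopf algebra with bijective antipode and let $R$ be a post-Nichols algebra of $V$. A Noetherian connected graded algebra is finitely generated, so we assume throughout that $\theta=\dim V<\infty$. Suppose that $V$ is of \emph{diagonal type}, that is, $c(v_i\ot v_j)=q_{ij}v_j\ot v_i$ in some basis. Let $\mathbf q$ be the bicharacter of $\Z^\theta$ with matrix $(q_{ij})$, let $|\cdot|$ be the sum of the coordinates, and set
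\[
\Lambda=\Z^\theta/\{\beta\mid |\beta|=0,\ \mathbf q(\beta,-)=\mathbf q(-,\beta)=1\}.
\]

The iterated comultiplications $R^n\to V^{\ot n}$ embed $R$ in the quantum shuffle algebra as a Hopf subalgebra and a Yetter--Drinfeld submodule. Since the braiding interchanges $R^n\ot V$ and $V\ot R^n$, the subspace $R^n$ is stable under the operators that multiply the component of multidegree $\beta$ by $\mathbf q(e_i,\beta)$, respectively by $\mathbf q(\beta,e_i)$. So $R$ is a $\Lambda$-graded Hopf algebra in the sense of \S\ref{subsec:conventions}. Its graded dual $P=\bigoplus_\beta(R_\beta)^*$ is a pre-Nichols algebra in the sense of \S\ref{subsec:pbw}, for the transposed bicharacter, and its letters satisfy $|x_i|=1$. The same argument shows that any pre-Nichols algebra of $V$ in the Yetter--Drinfeld category is $\Lambda$-graded.

In general $P$ is not multigraded. For instance, take $q_{11}=q_{22}$ of order $N\ge2$, $q_{12}=q_{21}=1$ and $P=\ku[x_1,x_2]/(x_1^N-x_2^N)$.

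\section{Degenerations}\label{sec:deg}

In this section $P$ is a graded Hopf algebra. We say that $P$ satisfies (DCC), respectively (ACC), if the descending, respectively ascending, chain condition holds for its graded left ideals that are coideals.

\subsection{Filtrations}

Let $\Omega$ be a totally ordered $\Q$-vector space. Suppose that $P$ has a homogeneous basis containing $1$, with weights $\wt(p)\in\Omega$ and $\wt(1)=0$, such that the spans $F^\omega$ of the basis elements of weight $\ge\omega$ satisfy
\[
F^\omega F^{\omega'}\subseteq F^{\omega+\omega'},\qquad \Delta(F^\omega)\subseteq\sum_{\omega'}F^{\omega'}\ot F^{\omega-\omega'}.
\]
Then $G=\bigoplus_\omega F^\omega/F^{>\omega}$ is a Hopf algebra graded by $\Lambda\times\Omega$. We call it a \emph{degeneration} of $P$. Its $\Lambda$-graded Hilbert series is that of $P$. Any lift to $P$ of a homogeneous basis of $G$ is again a weighted basis defining the same filtration.

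A degeneration of $G$ with weights in $\Omega'$ is a degeneration of $P$ with weights in $\Omega\times\Omega'$, ordered lexicographically. To see this, lift to $P$ the weighted basis of $G$.

\subsection{Primitive elements as letters}

The next lemma turns primitive elements into independent generators, even if they are products of other elements of $P$.

\begin{lemma}\label{le:letters}
Let $U\subseteq\Prim P$ be a finite-dimensional graded subspace which generates $P$. Choose a homogeneous basis $x_1,\dots,x_s$ of $U$ with $|x_1|\le\dots\le|x_s|$, and order $\Q^s$ by the sign of the last non-zero coordinate. Then $P$ has a degeneration $P_U$ with weights in $\Q^s$ which is a multigraded pre-Nichols algebra of $U$, the letter $x_i$ having weight $e_i$.
\end{lemma}

\begin{proof}
Let $F^\omega$ be the span of the words in the $x_i$ of multidegree $\ge\omega$. This filtration is multiplicative, and it is compatible with $\Delta$ because the $x_i$ are primitive and homogeneous. The associated graded Hopf algebra is generated by the classes of the $x_i$ in weight $e_i$. It remains to see that these classes are non-zero. A word $w$ of multidegree $>e_i$ contains a letter $x_j$ with $j\ge i$. If moreover $|w|=|x_i|$, then $w=x_j$ and $j>i$. Hence $x_i\notin F^{>e_i}$.
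\end{proof}

By Lemma \ref{le:count} (a) applied to $P_U$, we obtain
\begin{equation}\label{eq:bound}
\#\{i\mid x_i\text{ is not transparent}\}\le2\nu_T(P).
\end{equation}

\subsection{Slopes}

Let $G$ be a degeneration of $P$. The \emph{slope} of $\gamma=(\beta,\omega)\in\Lambda\times\Omega$, with $|\beta|\neq0$, is $\mu(\gamma)=\omega/|\beta|$. Using the Hilbert series for the grading by $\Lambda\times\Omega$, we set
\[
\Sigma(G)=\{\mu(\gamma)\mid c_\gamma(G)\ne0\}\subseteq\Omega.
\]

\begin{remark}\label{rem:slopes}
If $G$ is a pre-Nichols algebra, then $\Sigma(G)$ contains the slope of every $l\in\cL(G)$. Indeed, among the PBW generators of that slope take one with $|l|$ minimal. Its exponent is positive by \eqref{eq:exponents}.
\end{remark}

\begin{prop}\label{prop:slopes}
If $P$ satisfies {\rm(DCC)}, then $\Sigma(G)$ contains no infinite strictly increasing sequence. If $P$ satisfies {\rm(ACC)}, then $\Sigma(G)$ contains no infinite strictly decreasing sequence.
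\end{prop}

\begin{proof}
Fix $\mu\in\Omega$. Let $Y=\sum_{n>0}P^n\cap F^{>n\mu}$ and $J_\mu=PY$. We have $\Delta(Y)\subseteq Y\ot P+P\ot Y$, so the left ideal $J_\mu$ is a coideal. In the same way, the components of $G$ of slope $>\mu$ generate a left ideal $\bar J_\mu$ which is a coideal.

Write $\bar J_\mu=GN^+$ as in Theorem \ref{thm:free}. By \eqref{eq:free}, the algebra $N$ is generated in slopes $>\mu$, so all of $N^+$ lies in slopes $>\mu$. The part of positive degree of $G/\bar J_\mu$ lies in slopes $\le\mu$. Using \eqref{eq:free} again, we get
\begin{equation}\label{eq:cut}
\cH_{G/\bar J_\mu}=\prod_{\mu(\gamma)\le\mu}(1-t^\gamma)^{-c_\gamma(G)}.
\end{equation}

We claim that $\gr J_\mu=\bar J_\mu$. Choose homogeneous bases $\{\bar b_i\}$ of $G$ as a right $N$-module and $\{\bar n_j\}$ of $N^+$ as a vector space, and lift them to elements $b_i,n_j\in P$. The $b_i$ and the $b_in_j$ together form a weighted basis of $P$. Let $J'$ be the span of the $b_in_j$. Then $\gr J'=\bar J_\mu$, and $J'\subseteq J_\mu$ because $n_j\in Y$. No $\bar b_i$ has slope $>\mu$, so $Y\subseteq J'$. It thus suffices to show that $pn_j\in J'$ for every $p$ in the weighted basis.

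For fixed $|p|+|n_j|$ there are finitely many pairs $(p,n_j)$, and we argue by descending induction on $\wt(p)+\wt(n_j)$. The case $p=b_i$ is clear. Let $p=b_in_k$ and write $\bar n_k\bar n_j=\sum_la_l\bar n_l$ with $a_l\in\ku$. The element $y=n_kn_j-\sum_la_ln_l$ lies in $Y$. Hence it is a combination of basis elements $b_{i'}n_{j'}$, and these have weight $>\wt(n_k)+\wt(n_j)$. Expanding each $b_ib_{i'}$ in the weighted basis, we get $b_iy\in J'$ from the inductive hypothesis. Thus $pn_j=\sum_la_lb_in_l+b_iy\in J'$, and the claim follows.

Now let $\mu<\mu'$ with $\mu'\in\Sigma(G)$. Clearly $J_{\mu'}\subseteq J_\mu$, and the inclusion is strict by \eqref{eq:cut} and the claim. This proves both statements.
\end{proof}

\begin{remark}
The absence of increasing sequences does not make $\Sigma(G)$ finite. Let $\chi=1$ and let $P$ be the enveloping algebra of the Lie algebra with basis $x,y_0,y_1,\dots$ and non-zero brackets $[x,y_k]=y_{k+1}$. For the letters $x_1=x$ and $x_2=y_0$, the slopes $(ke_1+e_2)/(k+1)$ are strictly decreasing. In this example every element is transparent.
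\end{remark}

\section{Non-transparent PBW generators}\label{sec:roots}

In the first two subsections we keep the notation of \S\ref{subsec:roots}.

\subsection{Rank two}

We first show that if a reflection is missing on one side, then some reflection is missing on the other side.

\begin{lemma}\label{le:rank2}
Let $\beta,\gamma\in\Z^s$ be linearly independent with $m(\beta,\gamma)=\infty$. Put $\gamma_0=-\beta$, $\gamma_1=\gamma$ and, as long as the $m_j$ are finite,
\[
m_j=m(\gamma_j,-\gamma_{j-1}),\qquad\gamma_{j+1}=m_j\gamma_j-\gamma_{j-1}\qquad(j\ge1).
\]
Then $m_j=\infty$ for some $j\ge1$.
\end{lemma}

\begin{proof}
To a pair $(a,b)$ we attach the triple $d(a,b)=(\chi(a,a),\tchi(a,b),\chi(b,b))$. If $d(a,b)=(q,r,p)$, then $m=m(a,b)$ depends only on $q$ and $r$. When $m<\infty$ we set
\[
\rho(q,r,p)=d(-a,b+ma)=(q,\ q^{-2m}r^{-1},\ q^{m^2}r^mp).
\]
By \ref{R2}, $\rho$ is an involution of its domain. It fixes $(q,r,p)$ if $q^mr=1$. In particular it does so if $m=0$, or if $m<\infty$ and $q$ is not a root of unity. Let $\tau(q,r,p)=(p,r,q)$.

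Assume that all $m_j$ are finite and put $d_j=d(\gamma_j,-\gamma_{j-1})$, so that $d_{j+1}=\tau\rho\,d_j$. By hypothesis $\rho$ is not defined at $\tau d_1=d(\beta,\gamma)$. Hence $d_1$ is not in the image of the injective map $\tau\rho$, and the $d_j$ are pairwise distinct.

Suppose that $\rho\,d_j=d_j$ for some $j$. Induction on $i$ gives $d_{j+i}=\tau d_{j+1-i}$ for $1\le i\le j$. Then $d_{2j}=\tau d_1$, which contradicts $m_{2j}<\infty$. So every $\chi(\gamma_j,\gamma_j)$ is a root of unity and every $m_j$ is non-zero. The equality
\[
\chi(\gamma_3,\gamma_3)=\chi(\gamma_2,\gamma_2)^{m_2^2}\,\tchi(\gamma_1,\gamma_2)^{-m_2}\,\chi(\gamma_1,\gamma_1)
\]
shows that $\tchi(\gamma_1,\gamma_2)$ is a root of unity too. All $\gamma_j$ lie in $\Z\gamma_1+\Z\gamma_2$, so the entries of all $d_j$ belong to one finite group. This is impossible, as the $d_j$ are distinct.
\end{proof}

\subsection{Monotone sequences of roots}

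Let $\omega:\Z^s\to\Omega$ be an injective homomorphism into a totally ordered $\Q$-vector space. For $|a|\ne0$ put $\mu(a)=\omega(a)/|a|$. Then $\mu(a)=\mu(b)$ if and only if $a$ and $b$ are linearly dependent.

\begin{prop}\label{prop:monotone}
If $\Delta_+$ is infinite, then it contains an infinite sequence of non-transparent roots with strictly increasing slopes, and one with strictly decreasing slopes.
\end{prop}

\begin{proof}
Since we may replace $\omega$ by $-\omega$, it is enough to find the increasing sequence. Let $\Pi_0=\{e_1,\dots,e_s\}$. Suppose that $\Pi_k$ has been obtained from $\Pi_0$ by successive reflections at $\beta_1,\dots,\beta_k\in\Delta_+$, and that
\[
\mu(\beta_1)<\dots<\mu(\beta_k)<\mu(\delta)\qquad\text{for all }\delta\in\Delta_+\setminus\{\beta_1,\dots,\beta_k\}.
\]
By \ref{R2}, $\Delta_+(\Pi_k)$ arises from $\Delta_+$ by changing the signs of $\beta_1,\dots,\beta_k$. As $\Delta_+$ is infinite, $\Pi_k$ meets $\Delta_+$. Let $\beta\in\Pi_k\cap\Delta_+$ have the smallest slope, and consider the alternating biadditive map
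\[
D(a,b)=|a|\,\omega(b)-|b|\,\omega(a).
\]
If $|a||b|\ne0$, then $D(a,b)=|a||b|\,(\mu(b)-\mu(a))$. So $D(\beta,-)$ is positive on $\Pi_k\setminus\{\beta\}$, and hence on $\Delta_+(\Pi_k)\setminus\{\beta\}$. In particular $\beta$ has strictly the smallest slope in $\Delta_+\setminus\{\beta_1,\dots,\beta_k\}$. If the reflection of $\Pi_k$ at $\beta$ exists, we call it $\Pi_{k+1}$, put $\beta_{k+1}=\beta$ and continue.

Assume that the process never stops. If $\delta\in\Pi_k\setminus\{-\beta_k\}$ is transparent, then $m(-\beta_k,\delta)=0$, so $\delta\in\Pi_{k-1}$ by \ref{R2}. Thus every transparent element of any $\Pi_k$ lies in $\pm\Pi_0$. Omitting at most $s$ terms of $(\beta_k)$, we get the required sequence.

Assume now that the process stops, so that $m(\beta,\gamma)=\infty$ for some $\gamma\in\Pi_k\setminus\{\beta\}$. Take $j$ with $m_j=\infty$ as in Lemma \ref{le:rank2}. The set $\{\gamma_j,-\gamma_{j-1}\}$ is obtained from $\{\gamma,\beta\}$ by reflections. By \ref{R1} and \ref{R2}, the vectors $\gamma_j$ and $a_n=n\gamma_j-\gamma_{j-1}$, $n\ge0$, belong to $\pm\Delta_+$. In particular $|\gamma_j|\ne0$. The recursion gives $D(\gamma_i,\gamma_{i+1})=D(\gamma_{i-1},\gamma_i)$, and therefore
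\[
D(a_n,a_{n+1})=-D(\gamma_{j-1},\gamma_j)=D(\beta,\gamma)>0.
\]
For large $n$ we have $|a_n||a_{n+1}|>0$, so $\mu(a_n)<\mu(a_{n+1})$. As $m_j\neq0$, the vector $\gamma_j$ is not transparent. Hence no two consecutive $a_n$ are transparent. A subsequence of $(a_n)$ or of $(-a_n)$ does the job.
\end{proof}

\subsection{The bound}

We combine the preceding results by degenerating a pre-Nichols algebra until it agrees with a Nichols algebra up to any given degree.

\begin{prop}\label{prop:bound}
Let $P$ be a pre-Nichols algebra with letters $v_1,\dots,v_\theta$ such that $|v_i|=1$ and the degrees of the $v_i$ generate $\Lambda$. Assume that $P$ satisfies {\rm(DCC)}, or {\rm(ACC)}, or $\GK P<\infty$. Then $\nu_T(P)<\infty$.
\end{prop}

\begin{proof}
Fix $n\ge1$ and put $G_0=P$. Given a degeneration $G_j$ of $P$, let $U_j$ be the part of $\Prim G_j$ in degrees $|\cdot|\le n$, and let $G_{j+1}=(G_j)_{U_j}$. Lemma \ref{le:letters} applies at each step, since $G_{j+1}$ is generated by a copy of $U_j$ inside $U_{j+1}$. The dimensions of the $U_j$ are non-decreasing and bounded by $\sum_{i\le n}\dim P^i$. So $U_j=U_{j+1}$ for some $j$. Set $U=U_j$ and $G=G_{j+1}$.

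A homogeneous element of least degree in the kernel of $G\to\BV(U)$ is primitive and has length $\ge2$. Hence this map is bijective in degrees $\le n$, and
\begin{equation}\label{eq:truncation}
c_\beta(P)=c_\beta(\BV(U))\qquad\text{for all }\beta\in\Lambda\text{ with }|\beta|\le n.
\end{equation}

We claim that $U$ has finitely many roots. The algebra $G$ is a degeneration of $P$ with weights in $\Omega=\Omega'\times\Q^s$, where $s=\dim U$. The weight of the $i$-th letter has second component $e_i$, so the weights of the letters define an injective map $\omega:\Z^s\to\Omega$. The slopes of the roots of $U$ lie in $\Sigma(G)$ by Remark \ref{rem:slopes}. Under (DCC) or (ACC), the claim follows from Propositions \ref{prop:slopes} and \ref{prop:monotone}. If $\GK P<\infty$, then $\dim G^i=\dim P^i$ is polynomially bounded and $\GK\BV(U)<\infty$. A Nichols algebra of diagonal type with this property has finitely many roots \cite{AGI}.

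Exactly $\theta$ letters of $U$ have $|\cdot|=1$, and their degrees generate $\Lambda$. Any other non-transparent letter is a neighbour of one of them. By \ref{R3} there are at most $(C+1)\theta$ non-transparent letters. The transparent letters are isolated vertices. Thus $\BV(U)$ has at most $b((C+1)\theta)$ non-transparent PBW generators. By \eqref{eq:truncation} and Lemma \ref{le:count} (a),
\[
\sum_{\beta\notin T,\ |\beta|\le n}|c_\beta(P)|\le2\,b\big((C+1)\theta\big).
\]
The right-hand side does not depend on $n$.
\end{proof}

\section{Growth and the Noetherian property}\label{sec:main}

We return to the setting of \S\ref{subsec:post}. We state the results first and prove the lemmas they rest on in the three subsections that follow.

For a pre-Nichols algebra $P$, let $\fl(P)$ be the span of the transparent letters and all their iterated commutators. By \eqref{eq:commutator} it consists of primitive elements. It is a Lie color algebra, since the braiding on it is symmetric.

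\begin{theorem}\label{thm:main}
Let $R$ be a post-Nichols algebra of a finite-dimensional Yetter--Drinfeld module of diagonal type, and let $P$ be its graded dual. The following are equivalent.
\begin{enumerate}[label=\rm{(\alph*)}]
\item $R$ is left Noetherian.
\item The $\Lambda$-graded left coideal subalgebras of $R$ satisfy the ascending chain condition.
\item $R$ is finitely generated and $\GK R<\infty$.
\item $P$ has finitely many PBW generators.
\end{enumerate}
In this case $R$ is also right Noetherian, and $\GK R$ is the number of PBW generators of infinite height.
\end{theorem}

\begin{proof}
Theorem \ref{thm:free} gives (a)$\Rightarrow$(b).

Assume (b). The subalgebras generated by $R^1+\dots+R^n$ are Hopf subalgebras, so $R$ is finitely generated. If a graded left ideal $J\subseteq P$ is a coideal, then $J^\perp$ is a graded left coideal subalgebra of $R$. Hence $P$ satisfies (DCC). If instead (c) holds, then $\dim P^n=\dim R^n$ is polynomially bounded, so $\GK P<\infty$.

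In both cases $\nu_T(P)<\infty$ by Proposition \ref{prop:bound}. In both cases $\Prim P$, the graded dual of $R^+/(R^+)^2$, is finite-dimensional, and hence so is $\fl(P)$. Then $P$ is of finite type by Lemma \ref{le:general}, which is (d).

Finally, (d) implies that $R$ is finitely generated and Noetherian on both sides, by Lemma \ref{le:noetherian}. The value of $\GK R$ is then read off from the Hilbert series given by Theorem \ref{thm:pbw}. So (d) implies (a) and (c).
\end{proof}

\begin{cor}\label{cor:pointed}
Let $H$ be a pointed Hopf algebra with $\gr H\simeq R\#\ku\Gamma$ and $R^1$ of diagonal type. If $\gr H$ is Noetherian, then $\GK H<\infty$ if and only if $\Gamma$ is nilpotent-by-finite.
\end{cor}

\begin{proof}
As $\gr H$ is free over $R$ and over $\ku\Gamma$, both are Noetherian. In particular $\Gamma$ is finitely generated. By Theorem \ref{thm:main}, $R$ is finitely generated and $\GK R<\infty$. For finitely generated $R$ one has $\GK H=\GK R+\GK\ku\Gamma$, see \cite[Theorem 5.4]{Z} and \cite[\S3]{AHV}. Now apply Gromov's theorem on groups of polynomial growth.
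\end{proof}

\begin{theorem}\label{thm:pre}
Let $P$ be a left Noetherian pre-Nichols algebra of a Yetter--Drinfeld module $V$ of diagonal type. Then $\GK P<\infty$ if and only if $\dim\fl(P)<\infty$. In particular $\GK P<\infty$ if the Dynkin diagram of $V$ has at most one isolated vertex with label $\pm1$.
\end{theorem}

\begin{proof}
Since $P$ satisfies (ACC), the ``if'' part follows from Proposition \ref{prop:bound} and Lemma \ref{le:general}. The transparent letters are the isolated vertices with label $\pm1$. If there is only one, say $y$, then $\fl(P)$ is spanned by $y$ and $[y,y]$.

Suppose that $\fl(P)$ is infinite-dimensional. Being generated in degree one, it has a homogeneous element $y_n\ne0$ with $|y_n|=n$ for each $n\ge1$. Apply Lemma \ref{le:letters} to $U=V+\ku y_1+\dots+\ku y_n$. Decreasing products of distinct letters are standard in $P_U$. So $\dim P^n$ is at least the number of partitions of $n$ into distinct parts, and $\GK P=\infty$.
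\end{proof}

\begin{remark}
The Hopf subalgebra generated by the transparent letters is the enveloping algebra of $\fl(P)$, and it is Noetherian by freeness. So the hypothesis on the diagram in Theorem \ref{thm:pre} can be dropped exactly if the conjecture of \cite{SW} holds for graded Lie color algebras generated in degree one.
\end{remark}

\subsection{Non-transparent generators}\label{subsec:recursion}

The next lemma involves no chain condition.

\begin{lemma}\label{le:recursion}
Let $P$ be a graded Hopf algebra generated by finitely many non-transparent homogeneous primitive elements. If $\nu_T(P)<\infty$, then $P$ is of finite type.
\end{lemma}

\begin{proof}
Fix $\nu$. We prove, by descending induction on $s$, that $P$ is of finite type if $\nu_T(P)=\nu$ and $P$ is generated by $s$ linearly independent non-transparent homogeneous primitive elements. For $s>2\nu$ there is no such $P$, by \eqref{eq:bound}.

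Let $U$ be the span of the generators $x_1,\dots,x_s$. It suffices to show that $G=P_U$ is of finite type. Below, ``graded'' and ``homogeneous'' refer to the multigrading of $G$.

\smallskip
\noindent\emph{Step 1. A central Hopf subalgebra.} Let $Z$ be the sum of all graded left coideals of $G$ that are spanned by transparent central elements. The product of two such coideals is another one, so $Z$ is a left coideal subalgebra.

Let $z\in Z$ be homogeneous and write $\Delta(z)=\sum_kz_k'\ot z_k''$ with homogeneous factors, the $z_k''\in Z$ being linearly independent. The $z_k'$ are transparent, and
\[
0=\Delta[x_i,z]=\sum_k[x_i,z_k']\ot z_k''+\sum_k\chi(x_i,z_k')\,z_k'\ot[x_i,z_k'']=\sum_k[x_i,z_k']\ot z_k''.
\]
So the $z_k'$ are central. As $z$ varies they span a left coideal, by coassociativity, and hence they lie in $Z$. Thus $Z$ is a Hopf subalgebra.

The quotient $\bar G=G/GZ^+$ is a multigraded pre-Nichols algebra of $U$, since no letter is transparent. We have $\cH_G=\cH_{\bar G}\cH_Z$ with $\cH_Z$ supported on $T$. So $\nu_T(\bar G)=\nu$.

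\smallskip
\noindent\emph{Step 2. There is no non-zero transparent central primitive element in $\bar G$.} Let $r$ be a homogeneous element of this kind and $\ku[r]$ the Hopf subalgebra it generates. Consider the Hopf algebra projection $\pi:G\to\bar G/\bar Gr$ and $N=G^{\operatorname{co}\pi}$. By \eqref{eq:free},
\begin{equation}\label{eq:bigger}
\cH_N=\cH_Z\,\cH_{\ku[r]}.
\end{equation}
So $N$ is concentrated in transparent degrees. For homogeneous $a\in N$ we have
\[
(\id\ot\pi)\Delta[x_i,a]=[x_i\ot1+1\ot\pi(x_i),\,a\ot1]=[x_i,a]\ot1,
\]
that is, $[x_i,a]\in N$. The degree of $[x_i,a]$ is not transparent, so $[x_i,a]=0$. Hence $N\subseteq Z$, which contradicts \eqref{eq:bigger}.

\smallskip
\noindent\emph{Step 3. The algebra $\bar G$ is of finite type.} Suppose first that $\bar G=\BV(U)$. By Lemma \ref{le:count} (a), $U$ has finitely many non-transparent roots. By Proposition \ref{prop:monotone}, applied to any injective $\omega$, it has finitely many roots. So $\cL(\bar G)$ is finite.

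Otherwise $\bar G$ has a homogeneous primitive element $r\ne0$ of length $\ge2$. If $r$ is transparent, then $[x_i,r]\ne0$ for some $i$ by Step 2. This commutator is not transparent, and it is primitive by \eqref{eq:commutator}. So we may assume that $r$ is not transparent. Now $x_1,\dots,x_s,r$ are linearly independent non-transparent primitive elements which generate $\bar G$, and $\nu_T(\bar G)=\nu$. The inductive hypothesis applies.

\smallskip
\noindent\emph{Step 4. The algebra $Z$ is of finite type.} By Step 3 and Lemma \ref{le:count} (b), $\bar G$ is finitely presented. So the ideal $GZ^+$ is generated by finitely many homogeneous elements of $Z^+$. They are central, so they generate it as a left ideal. By \eqref{eq:free}, the space $W=Z^+/(Z^+)^2$ is finite-dimensional. The degeneration of $Z$ given by the powers of $Z^+$ is a pre-Nichols algebra of $W$ whose letters commute up to non-zero scalars. It is of finite type by Lemma \ref{le:count} (c).

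\smallskip
The lemma now follows from $\cH_G=\cH_{\bar G}\cH_Z$.
\end{proof}

\subsection{Arbitrary generators}

We next allow transparent letters.

\begin{lemma}\label{le:general}
Let $P$ be a pre-Nichols algebra with $\nu_T(P)<\infty$ and $\dim\fl(P)<\infty$. Then $P$ is of finite type.
\end{lemma}

\begin{proof}
Let $W=\bigoplus_{\beta\notin T}(\Prim P)_\beta$. Any finite-dimensional graded subspace of $W$ can be added to the letters, so $\dim W\le2\nu_T(P)$ by \eqref{eq:bound}. The finite-dimensional space $U=W\oplus\fl(P)$ contains the letters, and $[U,\fl(P)]\subseteq U$ by \eqref{eq:commutator}.

Let $G=P_U$, with basis $x_1,\dots,x_s$ of $U$ as in Lemma \ref{le:letters}. If $x_j$ is transparent, then in $P$ the commutator $[x_i,x_j]$ is a combination of elements $x_k$ with $|x_k|=|x_i|+|x_j|$. For these $k>i,j$, so $e_k>e_i+e_j$. Hence $[x_i,x_j]=0$ in $G$.

Thus the transparent letters generate a central Hopf subalgebra $Z$ of $G$, which is of finite type by Lemma \ref{le:count} (c). The quotient $\bar G=G/GZ^+$ is generated by $W$, and $\nu_T(\bar G)=\nu_T(P)$ by \eqref{eq:free}. So $\bar G$ is of finite type by Lemma \ref{le:recursion}. Since $\cH_P=\cH_{\bar G}\cH_Z$, so is $P$.
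\end{proof}

\subsection{The converse}

The last step extends the filtration argument used in \cite{AAR} for Lusztig algebras.

\begin{lemma}\label{le:noetherian}
In the situation of Theorem \ref{thm:main}, assume that $\cL(P)$ is finite. Then $R$ is finitely generated and left and right Noetherian.
\end{lemma}

\begin{proof}
We view $R^n$ as the space of functions on words of length $n$ that vanish on the relations of $P$. Order the words first by length and then lexicographically. The \emph{leading word} of $0\ne f\in R$ is the greatest word on which $f$ does not vanish. The leading words are exactly the standard ones. For $\mathbf a\in\N_0^{\cL(P)}$, let $w(\mathbf a)$ be the decreasing product of the powers $l^{a_l}$.

By Radford's theorem \cite{Ra}, see \cite[Theorem 6.1]{Re}, the greatest shuffle of $w(\mathbf a)$ and $w(\mathbf b)$ is $w(\mathbf a+\mathbf b)$, and it occurs $\prod_l\binom{a_l+b_l}{a_l}$ times. Thus it arises only by interleaving whole Lyndon factors. Replacing one of the two words by a smaller word makes every shuffle smaller. It follows that the order of the words $w(\mathbf a)$ makes $\N_0^{\cL(P)}$ a well-ordered monoid, and that the leading words define an algebra filtration of $R$ indexed by this monoid.

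The associated graded algebra has a basis $z^{(\mathbf a)}$, with $a_l<h(l)$ for all $l$. Summing the braiding factors over the interleavings gives
\[
z^{(\mathbf a)}z^{(\mathbf b)}=\kappa(\mathbf a,\mathbf b)\prod_l\binom{a_l+b_l}{a_l}_{q_l}z^{(\mathbf a+\mathbf b)},\qquad\kappa(\mathbf a,\mathbf b)\in\ku^\times.
\]
By the $q$-Lucas theorem in characteristic zero, this algebra is generated by the basis elements attached to the words $l$, and to the words $l^N$ for which $q_l$ has order $N\ge2$ and $h(l)=\infty$. These finitely many generators commute up to non-zero scalars. So the associated graded algebra is a quotient of a quantum affine space. It is finitely generated and Noetherian on both sides, and therefore so is $R$.
\end{proof}

\end{document}
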